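\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the $H$-theorem for nonlinear Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short, self-contained proof is given of the $H$-theorem of Barbu and R\"ockner for the nondegenerate equation
$$u_t-\Delta\beta(u)+\dv(E\,b(u)u)=0,\qquad E=-\nabla\Phi,$$
on $\Rd$, and of the convergence of its mild solutions to equilibrium. The equilibria are used as barriers. Between two of them the chemical potential is bounded, so that the formal entropy computation is legitimate, and every initial datum can be truncated between two of them without increasing its free energy. Neither the equation nor the entropy has to be smoothed, and no a priori moment estimate is needed. The convergence holds in $L^1(\Rd)$ for all nonnegative integrable data, with no balance condition on $\Phi$.
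\end{abstract}

\section{Introduction}

This note is concerned with the large time behaviour of nonnegative solutions to the nonlinear Fokker--Planck equation (NFPE)
\begin{equation}\label{nfpe}
\begin{array}{c}
u_t-\Delta\beta(u)+\dv(E\,b(u)u)=0\ \mbox{ in }(0,\infty)\times\Rd,\\[1mm]
u(0)=u_0,
\end{array}
\end{equation}
in any dimension $d\ge1$. The coefficients satisfy the following hypotheses.
\begin{itemize}
\item[(H1)] $\beta\in C^1(\R)$, $\beta(0)=0$ and $0<\gamma\le\beta'\le\gamma_1<\infty$.
\item[(H2)] $b\in C^1(\R)$ is bounded and $b\ge b_0>0$ on $[0,\infty)$.
\item[(H3)] $E=-\nabla\Phi$, where $\Phi:\Rd\to[1,\infty)$ is Lipschitz and $e^{-\kappa\Phi/2}\in L^1(\Rd)$ for $\kappa=b_0/\gamma_1$.
\end{itemize}
For instance, $\Phi(x)=(1+|x|^2)^\alpha$ with $0<\alpha\le\frac12$ satisfies (H3).

Equation \eqref{nfpe} comes from mean field theory (see \cite{Fr}). If we put
\begin{equation}\label{g}
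b^*(r)=rb(r),\qquad g(r)=\int_1^r\frac{\beta'(s)}{b^*(s)}\,ds\quad(r>0),
\end{equation}
it formally reads $u_t=\dv(b^*(u)\nabla h)$, where $h=g(u)+\Phi$ is the chemical potential. Multiplication by $h$ suggests that the free energy
$$V(u)=\int\big(\eta(u)+\Phi u\big)\,dx,\qquad \eta(r)=\int_0^rg(s)\,ds,$$
decreases at the rate $\int b^*(u)|\nabla h|^2dx$. This rate vanishes when $h$ is a constant $\mu$, that is, on the equilibria $M_\mu=g^{-1}(\mu-\Phi)$.

Barbu and R\"ockner \cite[Theorem 4.1]{BR} turned this computation into an $H$-theorem for mild solutions (see also \cite[pp.~147--188]{BRbook}). They showed in addition that some sequence $u(t_n)$ converges in $L^1_\loc$ to an equilibrium or to zero. Besides (H1) and (H2), they assume that $\Phi\ge1$ is Lipschitz, $\Phi\in W^{2,1}_\loc$, $\Delta\Phi\in L^2+L^\infty$, $\Phi\to\infty$ at infinity and $\Phi^{-m}\in L^1$ for some $m\ge2$. These conditions imply (H3). They also assume a bound on the growth of the moment $\int\Phi u(t)\,dx$. Convergence in $L^1$ is stated in \cite[Theorem 6.1]{BR} for data of finite free energy, under the further balance condition
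\begin{equation}\label{bal}
\gamma_1\Delta\Phi\le b_0|\nabla\Phi|^2\quad\mbox{a.e. in }\Rd.
\end{equation}
This condition is kept in the later work \cite{BRinv}, \cite{BRerg} on degenerate $\beta$. The proof in \cite{BR} regularizes the operator, the potential, the free energy and the dissipation. It removes the regularization by weighted estimates and the Trotter--Kato theorem, and it needs a separate argument for the positivity of the limit.

Theorems \ref{tH} and \ref{tC} below contain all the assertions of Theorems 4.1 and 6.1 in \cite{BR}, and they require only (H1)--(H3). In particular, the moment bound and \eqref{bal} are not assumed. The latter point matters, because \eqref{bal} turns out to be incompatible with the integrability of $e^{-\kappa\Phi}$ (Remark \ref{rbal}).

The proof is carried out on the order intervals
$$K_n=\{u\in L^1;\ M_{-n}\le u\le M_n\},$$
which are invariant by comparison. On $K_n$ we have $|h|\le n$, so $h$ can be used as a test function in the equation itself. Tightness and positivity come from the upper and the lower barrier. Finally, truncation onto $K_n$ approximates every nonnegative $u_0\in L^1$ and does not increase $V$, which gives the general case. The semigroup is constructed along the way by Banach's fixed point theorem, so that no result of \cite{BR} is used. Apart from textbook facts on Sobolev spaces, we rely only on the Crandall--Liggett theorem.

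Several of these ideas are known in other settings. Trapping a solution between two stationary ones and concluding by $L^1$-contraction and density is the method of Osher and Ralston \cite{OR} and of Freist\"uhler and Serre \cite{FS} for travelling waves. Data controlled by equilibria are common in entropy methods (see \cite{BBDGV}, \cite{CLR}), and Alonso and Lods \cite{AL} combine stability with convergence on a dense set of data for the Fermi--Dirac equation. We deduce contraction from order preservation as Crandall and Tartar \cite{CT} do. The passage from the resolvent to the semigroup in the entropy inequality follows Pazy \cite{P}, as it does in \cite{BR}.

Two recent papers treat neighbouring problems by approximation on balls. Huang, R\"ockner and Wang \cite{HRW} obtain convergence rates for a class of equations that includes the case $b=\beta'$, for data bounded by a multiple of the equilibrium. Fern\'andez-Jim\'enez \cite{FJ} proves $L^1$-convergence for saturating mobilities, under a coercivity condition of the type \eqref{low} below. Neither covers \eqref{nfpe} under (H1)--(H3).

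The semigroup is described in Section \ref{s2} and constructed in Section \ref{s3}. The $H$-theorem is stated in Section \ref{s4} and proved in Section \ref{s5}. Section \ref{s6} contains the convergence to equilibrium.

\medskip\noindent{\bf Notation.} Function spaces and integrals in $x$ are over $\Rd$ unless otherwise indicated. The norm of $L^p$ is $|\cdot|_p$, and $L^1_+=\{u\in L^1;\ u\ge0\}$. We write $\|u\|=\int\Phi|u|\,dx$ and $a^\pm=\max(\pm a,0)$. A contraction is a map with Lipschitz constant at most $1$. Results of \cite{BR} are numbered as in its arXiv version.

\section{Equilibria and mild solutions of NFPE \eqref{nfpe}}\label{s2}

Let
$$A_0u=-\Delta\beta(u)+\dv(Eb^*(u)),\qquad D(A_0)=\{u\in L^1;\ A_0u\in L^1\},$$
the derivatives being distributional. By (H1) and (H2),
\begin{equation}\label{gp}
\frac{\gamma}{|b|_\infty\,r}\le g'(r)\le\frac1{\kappa r},\qquad r>0.
\end{equation}
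Thus $g$ is an increasing $C^1$-diffeomorphism of $(0,\infty)$ onto $\R$, and $g(r)\ge\kappa^{-1}\log r$ for $r\le1$. Equivalently, $g^{-1}(s)\le e^{\kappa s}$ for $s\le0$. The functions
\begin{equation}\label{M}
M_\mu=g^{-1}(\mu-\Phi),\qquad\mu\in\R,
\end{equation}
are therefore positive, locally Lipschitz and bounded by $C_\mu e^{-\kappa\Phi}\in L^1\cap L^\infty$. Differentiating $g(M_\mu)=\mu-\Phi$, we find
\begin{equation}\label{flux0}
\nabla\beta(M_\mu)=Eb^*(M_\mu),\qquad\mbox{and so}\quad A_0M_\mu=0.
\end{equation}
At each point, $M_\mu$ increases continuously from $0$ to $\infty$ as $\mu$ runs through $\R$. We set $M_{-\infty}=0$. By monotone and dominated convergence, $\mu\mapsto|M_\mu|_1$ is a bijection of $[-\infty,\infty)$ onto $[0,\infty)$.

For $n\ge1$ and $u\in L^1_+$, put
$$K_n=\{v\in L^1;\ M_{-n}\le v\le M_n\},\qquad P_nu=\max(M_{-n},\min(u,M_n))\in K_n.$$
Since $|P_nu-u|\le M_{-n}+(u-M_n)^+$, dominated convergence gives
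\begin{equation}\label{dense}
P_nu\to u\ \mbox{ in }L^1,\qquad\forall u\in L^1_+.
\end{equation}
So the increasing union $K=\bigcup_nK_n$ is dense in $L^1_+$.

\begin{proposition}\label{pS} Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[\rm(a)] For each $n$ there is $\lambda_n>0$ such that, for $0<\lambda<\lambda_n$ and $f\in K_n$, the equation
\begin{equation}\label{res}
u+\lambda A_0u=f
\end{equation}
has exactly one solution $u=J_\lambda f$ in $L^1$. Moreover, $J_\lambda f\in K_n\cap H^1$.
\item[\rm(b)] There is a unique continuous semigroup of $L^1$-contractions $S(t)$ on $L^1_+$ such that
\begin{equation}\label{exp}
S(t)u_0=\lim_{\lambda\to0}J_\lambda^{\lceil t/\lambda\rceil}u_0\ \mbox{ in }L^1,\qquad\forall u_0\in K,\ t\ge0.
\end{equation}
It preserves the integral and leaves each $K_n$ invariant. It fixes every $u^*\in L^1_+\cap L^\infty$ with $A_0u^*=0$, and in particular every $M_\mu$.
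\end{itemize}
\end{proposition}

The function $t\mapsto S(t)u_0$ is called the {\it mild solution} of \eqref{nfpe}.

\begin{remark}\label{rid}\rm
On $L^1_+$, this is the semigroup of \cite{BR}. Indeed, the latter is a semigroup of $L^1$-contractions defined as $\lim_k\widetilde J_{t/k}^{\,k}$, where $\widetilde J_\lambda f$ is a particular $L^1$-solution of \eqref{res}. By (a), $\widetilde J_\lambda=J_\lambda$ on $K_n$ for $\lambda<\lambda_n$. So the two semigroups agree on $K$ and, by density, on $L^1_+$.
\end{remark}

\section{Proof of Proposition \ref{pS}}\label{s3}

We use the Crandall--Liggett theorem (\cite{CL}; see also \cite[Chapter 4]{B}) in the following form. {\it Let $A$ be a densely defined operator in a Banach space $X$. Suppose that, for all small $\lambda>0$, $I+\lambda A$ is a bijection of $D(A)$ onto $X$ whose inverse is a contraction. Then $\lim_{\lambda\to0}(I+\lambda A)^{-\lceil t/\lambda\rceil}x$ exists for all $x\in X$ and $t\ge0$, and defines a continuous semigroup of contractions on $X$.}

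Fix $R>0$. Let $b^*_R(r)=b^*(\min(r^+,R))$, and define $A_R$ as $A_0$ with $b^*_R$ in place of $b^*$. There is a constant $L=L(R)$ such that
\begin{align}
|E|_\infty|b^*(r)-b^*(s)|&\le L|\beta(r)-\beta(s)|,&&r\in\R,\ s\in[0,R],\label{L1}\\
|E|_\infty|b^*_R(r)-b^*_R(s)|&\le L|\beta(r)-\beta(s)|,&&r,s\in\R.\label{L2}
\end{align}
To see \eqref{L1}, write $b^*(r)-b^*(s)=b(r)(r-s)+s(b(r)-b(s))$. We have $|b(r)-b(s)|\le C_R|r-s|$, because $b\in C^1$ if $|r-s|\le1$ and because $b$ is bounded otherwise. Now use $\beta'\ge\gamma$. Inequality \eqref{L2} follows from \eqref{L1}, since $\beta$ is increasing.

\begin{lemma}\label{lR} There is $\lambda(R)>0$ such that the following holds for $0<\lambda<\lambda(R)$.
\begin{itemize}
\item[\rm(a)] For each $f\in L^1$, the equation $u+\lambda A_Ru=f$ has a unique solution $u=J^R_\lambda f$ in $L^1$. If $f\in L^1\cap L^2$, then $u\in H^1$. If $0\le u\le R$, then $u$ is also the unique solution of \eqref{res} in $L^1$.
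\item[\rm(b)] $J^R_\lambda$ preserves the integral and the order, and is a contraction in $L^1$.
\end{itemize}
Moreover, $J^R_\lambda f\to f$ in $L^1$ as $\lambda\to0$, for every $f\in L^1$.
\end{lemma}

\pf{Proof} (a) The operator $(I-\lambda\gamma\Delta)^{-1}$ is the convolution with $G=\int_0^\infty e^{-s}p_{\lambda\gamma s}\,ds$, where $p_t$ is the heat kernel. Hence $G\ge0$, $\int G=1$, $\int\nabla G=0$ and $|\nabla G|_1\le c_d(\lambda\gamma)^{-1/2}$. Multiplied by $\gamma$, the equation becomes
\begin{equation}\label{ell}
(I-\lambda\gamma\Delta)\beta(u)=\gamma f+\beta(u)-\gamma u-\lambda\gamma\dv(Eb^*_R(u)).
\end{equation}
For $u\in L^1$, this is equivalent to
\begin{equation}\label{fix}
\beta(u)=T(u):=G*\big(\gamma f+\beta(u)-\gamma u\big)-\lambda\gamma\,\nabla G*\big(Eb^*_R(u)\big).
\end{equation}
Since $0\le\beta'-\gamma\le(1-\gamma/\gamma_1)\beta'$, Young's inequality and \eqref{L2} give, for $p=1,2$,
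\begin{equation}\label{q}
|T(u)-T(v)|_p\le q\,|\beta(u)-\beta(v)|_p,\qquad q=1-\frac\gamma{\gamma_1}+c_dL\sqrt{\lambda\gamma}.
\end{equation}
Choose $\lambda(R)$ so that $q\le1-\gamma/(2\gamma_1)$ and $\lambda\gamma_1L^2<4$ for $\lambda<\lambda(R)$. Banach's fixed point theorem, applied to $T\circ\beta^{-1}$, gives a unique solution $u\in L^1$. If $f\in L^1\cap L^2$, the theorem applies in $L^1\cap L^2$ as well. The right-hand side of \eqref{ell} is then in $H^{-1}$, so $\beta(u)$ and $u$ are in $H^1$.

If $0\le u\le R$, then $u$ solves \eqref{res}. Let $v\in L^1$ be another solution of \eqref{res}. Both satisfy \eqref{fix} with $b^*$ in place of $b_R^*$. Using \eqref{L1} instead of \eqref{L2}, we get $|\beta(u)-\beta(v)|_1\le q|\beta(u)-\beta(v)|_1$, and so $v=u$.

We also note that \eqref{q} implies
$$(1-q)\,|\beta(J_\lambda^Rf)-\beta(v)|_1\le|T(v)-\beta(v)|_1,\qquad\forall v\in L^1.$$
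For $v=J^R_\lambda\bar f$, the right-hand side is at most $\gamma|f-\bar f|_1$, so $J^R_\lambda$ is continuous in $L^1$. For $v=f$, it is at most $|G*\beta(f)-\beta(f)|_1+C\sqrt\lambda\,|f|_1$, which tends to $0$ with $\lambda$. This proves the last assertion of the lemma.

(b) Integrating \eqref{fix} gives $\int u=\int f$. Let $f\le\bar f$ belong to $L^1\cap L^2$, and put $z=\beta(J^R_\lambda f)-\beta(J^R_\lambda\bar f)\in H^1$. Testing the difference of the two equations with $z^+$ and using \eqref{L2}, we obtain
$$\frac1{\gamma_1}|z^+|_2^2+\lambda|\nabla z^+|_2^2\le\lambda L|z^+|_2|\nabla z^+|_2\le\frac{\lambda L^2}4|z^+|_2^2+\lambda|\nabla z^+|_2^2.$$
Hence $z^+=0$, that is, $J^R_\lambda f\le J^R_\lambda\bar f$. For arbitrary $f,\bar f\in L^1\cap L^2$ it follows, as in \cite{CT}, that
$$\int(J^R_\lambda f-J^R_\lambda\bar f)^+dx\le\int\big(J^R_\lambda\max(f,\bar f)-J^R_\lambda\bar f\big)dx=\int(f-\bar f)^+dx.$$
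By continuity, the inequality between the outer terms holds for all $f,\bar f\in L^1$. It gives both the order preservation and the contraction property. \eop

\pf{Proof of Proposition \ref{pS}} By Lemma \ref{lR}, $A_R$ satisfies the assumptions of the Crandall--Liggett theorem. Let $S_R(t)$ be the resulting semigroup on $L^1$. If $A_0u^*=0$ and $0\le u^*\le R$, then $u^*$ is fixed by $J^R_\lambda$, and hence by $S_R(t)$.

Let $R\ge|M_n|_\infty$. Then $J^R_\lambda$ fixes $M_{-n}$ and $M_n$ and preserves the order, so it maps $K_n$ into itself. Part (a) now follows from Lemma \ref{lR}(a), with $\lambda_n=\lambda(|M_n|_\infty)$.

Moreover, $J^R_\lambda=J_\lambda$ on $K_n$ for small $\lambda$. So the limit \eqref{exp} exists, and $S(t)=S_R(t)$ on $K_n$ for every $R\ge|M_n|_\infty$. Thus $S(t)$ is a continuous semigroup of contractions on $K$, which preserves the integral and each of the closed sets $K_n$. By \eqref{dense}, it extends uniquely to such a semigroup on $L^1_+$. Finally, for $u^*$ as in (b) and $R\ge\max(|u^*|_\infty,|M_n|_\infty)$, we have
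$$|S(t)P_nu^*-u^*|_1=|S_R(t)P_nu^*-S_R(t)u^*|_1\le|P_nu^*-u^*|_1.$$
Letting $n\to\infty$ gives $S(t)u^*=u^*$. \eop

\section{The $H$-theorem}\label{s4}

Let $\eta(r)=\int_0^rg(s)\,ds$ for $r\ge0$. This is a convex function, and the {\it free energy} is
\begin{equation}\label{V}
V(u)=\int\big(\eta(u)+\Phi u\big)\,dx,\qquad u\in L^1_+.
\end{equation}
Since $g(s)\ge\kappa^{-1}\log s$ for $s\le1$ and $g(s)\ge0$ for $s\ge1$, we have
\begin{equation}\label{low}
\eta(r)+\frac{\Phi}2\,r\ge-\int_0^1\Big(\frac{\log s}\kappa+\frac\Phi2\Big)^-ds=-\frac1\kappa\,e^{-\kappa\Phi/2},\qquad r\ge0.
\end{equation}
By (H3), the integrand in \eqref{V} thus has an integrable lower bound independent of $u$. So $V(u)\in(-\infty,\infty]$ is well defined, and
\begin{equation}\label{coer}
V(u)\ge\tfrac12\|u\|-C_0,\qquad C_0=\kappa^{-1}|e^{-\kappa\Phi/2}|_1.
\end{equation}
In particular, $V(u)=\infty$ if $\|u\|=\infty$, which is the convention of \cite{BR}.

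An integration by parts gives $0\le rg(r)-\eta(r)\le r/\kappa$. By \eqref{gp}, $g(r)/\log r$ lies between two positive constants. Therefore
$$D_0(V):=\{u\in L^1_+;\ V(u)<\infty\}=\{u\in L^1_+;\ \|u\|<\infty,\ u\log u\in L^1\}.$$
Also $K_n\subset D_0(V)$, because $\eta(u)+\Phi u\le u(g(u)+\Phi)\le nu$ for $u\in K_n$.

The {\it dissipation} is
\begin{equation}\label{Psi}
\Psi(u)=\int_{\{u>0\}}\left|\frac{\beta'(u)\nabla u}{\sqrt{b^*(u)}}-E\sqrt{b^*(u)}\right|^2dx,\qquad u\in L^1_+\cap W^{1,1}_\loc.
\end{equation}
We extend $V$ and $\Psi$ by $+\infty$ to the rest of $L^1$, and write $D(\Psi)=\{\Psi<\infty\}$.

\begin{theorem}\label{tH} Assume {\rm(H1)--(H3)}. Then $V$ is a Lyapunov function for $S(t)$. More precisely, $V$ is lower semicontinuous on $L^1$ and, for every $u_0\in L^1_+$,
\begin{equation}\label{H}
V(S(t)u_0)+\int_s^t\Psi(S(\sigma)u_0)\,d\sigma\le V(S(s)u_0),\qquad0\le s\le t<\infty.
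\end{equation}
In particular, if $u_0\in D_0(V)$, then $S(t)u_0\in D_0(V)$ for all $t\ge0$, $S(\sigma)u_0\in D(\Psi)$ for a.e. $\sigma>0$, and
\begin{equation}\label{unif}
\tfrac12\|S(t)u_0\|+\int_0^t\Psi(S(\sigma)u_0)\,d\sigma\le V(u_0)+C_0,\qquad t\ge0.
\end{equation}
\end{theorem}

The moment bound \eqref{unif}, which is uniform in time, is thus a consequence of the $H$-theorem. The assertions of \cite[Theorem 4.1]{BR} on the $\omega$-limit set are contained in Theorem \ref{tC}.

\section{Proof of Theorem \ref{tH}}\label{s5}

\begin{lemma}\label{llsc} $V$ and $\Psi$ are lower semicontinuous on $L^1$.
\end{lemma}

\pf{Proof} As $L^1_+$ is closed, it suffices to consider $u_k\to u$ in $L^1_+$. For $V$, pass to a.e. convergent subsequences and apply Fatou's lemma, which \eqref{low} permits.

For $\Psi$, we may assume that $u_k\in D(\Psi)$ and $\Psi(u_k)\to\ell<\infty$. Since $\nabla u_k=0$ a.e. on $\{u_k=0\}$, we can write
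$$\nabla\beta(u_k)=Eb^*(u_k)+\sqrt{b^*(u_k)}\,Z_k,\qquad|Z_k|_2^2=\Psi(u_k).$$
Along a subsequence, $Z_k\to Z$ weakly in $L^2$, with $|Z|_2^2\le\ell$. The functions $\beta$ and $b^*$ are continuous and bounded by $C|r|$, so $\beta(u_k)\to\beta(u)$ and $b^*(u_k)\to b^*(u)$ in $L^1$. Hence $\sqrt{b^*(u_k)}\to\sqrt{b^*(u)}$ in $L^2$. In the sense of distributions, we obtain
$$\nabla\beta(u)=Eb^*(u)+\sqrt{b^*(u)}\,Z\in L^1.$$
Therefore $\beta(u)$ and $u$ are in $W^{1,1}$, and $\Psi(u)=\int_{\{u>0\}}|Z|^2dx\le\ell$. \eop

A function $u\in K_n\cap W^{1,1}_\loc$ lies, on every ball, between two positive constants. By the chain rule, $h=g(u)+\Phi$ is in $W^{1,1}_\loc$, and
\begin{equation}\label{h}
|h|\le n,\qquad\nabla\beta(u)-Eb^*(u)=b^*(u)\nabla h,\qquad\Psi(u)=\int b^*(u)|\nabla h|^2dx.
\end{equation}

\begin{lemma}\label{lstep} If $f\in K_n$ and $0<\lambda<\lambda_n$, then
\begin{equation}\label{step}
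V(J_\lambda f)+\lambda\Psi(J_\lambda f)\le V(f).
\end{equation}
\end{lemma}

\pf{Proof} Let $u=J_\lambda f\in K_n\cap H^1$ and $h=g(u)+\Phi\in H^1_\loc$. By \eqref{h}, equation \eqref{res} reads $u-f=\lambda\dv(b^*(u)\nabla h)$, where $b^*(u)\nabla h\in L^2$. Take $\zeta\in C_0^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball, and put $\zeta_j(x)=\zeta(x/j)$. Testing with $\zeta_j^2h\in H^1$ and completing the square, we get
\begin{align*}
\frac1\lambda\int\zeta_j^2h(f-u)\,dx&=\int b^*(u)\big(|\nabla(\zeta_jh)|^2-h^2|\nabla\zeta_j|^2\big)dx\\
&\ge\int_{\{|x|<j\}}b^*(u)|\nabla h|^2dx-\frac{n^2}{j^2}\,|\nabla\zeta|_\infty^2|b^*(u)|_1.
\end{align*}
Since $h$ is bounded and $f-u\in L^1$, we may let $j\to\infty$. This yields
$$\lambda\Psi(u)\le\int h(f-u)\,dx\le V(f)-V(u),$$
the last inequality by the convexity of $\eta$. \eop

\pf{Proof of Theorem \ref{tH}} By the semigroup property, it suffices to prove \eqref{H} for $s=0<t$.

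Suppose first that $u_0\in K_n$. For $\lambda=t/k<\lambda_n$, let $u_k(\sigma)=J_\lambda^{\lceil\sigma/\lambda\rceil}u_0\in K_n$. Summing \eqref{step} over the $k$ time steps gives
$$V(u_k(t))+\int_0^t\Psi(u_k(\sigma))\,d\sigma\le V(u_0).$$
By \eqref{exp}, $u_k(\sigma)\to S(\sigma)u_0$ in $L^1$ for every $\sigma$. So \eqref{H} follows from Lemma \ref{llsc} and Fatou's lemma.

Now let $u_0\in L^1_+$. For fixed $x$, the function $r\mapsto\eta(r)+\Phi(x)r$ has derivative $g(r)+\Phi(x)$. It therefore decreases on $[0,M_0(x)]$ and increases on $[M_0(x),\infty)$. Since $P_nu_0(x)$ lies between $u_0(x)$ and $M_0(x)$, we have $V(P_nu_0)\le V(u_0)$. By the first case,
$$V(S(t)P_nu_0)+\int_0^t\Psi(S(\sigma)P_nu_0)\,d\sigma\le V(u_0).$$
By \eqref{dense}, $S(\sigma)P_nu_0\to S(\sigma)u_0$ in $L^1$ for every $\sigma$. Lemma \ref{llsc} and Fatou's lemma again give \eqref{H}. The remaining assertions follow from \eqref{H} and \eqref{coer}. \eop

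\section{Convergence to equilibrium in $L^1$}\label{s6}

Let $\omega(u_0)$ and $\widetilde\omega(u_0)$ be the sets of all limits of sequences $S(t_k)u_0$, $t_k\to\infty$, in $L^1_\loc$ and in $L^1$, respectively.

\begin{theorem}\label{tC} Assume {\rm(H1)--(H3)} and let $u_0\in L^1_+$. Let $u_\infty=M_\mu$, where $\mu\in[-\infty,\infty)$ is uniquely determined by $|M_\mu|_1=|u_0|_1$. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}|S(t)u_0-u_\infty|_1=0,\qquad\mbox{and so}\quad\omega(u_0)=\widetilde\omega(u_0)=\{u_\infty\}.
\end{equation}
One has $u_\infty\in D_0(V)\cap D(\Psi)$ and $\Psi(u_\infty)=0$. If $u_0\ne0$, then $u_\infty=g^{-1}(\mu-\Phi)>0$ everywhere. Among the functions in $L^1_+$ with integral $|u_0|_1$, $u_\infty$ is the only fixed point of the semigroup and the only bounded solution of $A_0u=0$.
\end{theorem}

\pf{Proof} Suppose first that $u_0\in K_n$. By \eqref{unif}, there are $t_k\to\infty$ such that $v_k=S(t_k)u_0\in K_n\cap D(\Psi)$ and $\Psi(v_k)\to0$. By \eqref{h}, the functions $h_k=g(v_k)+\Phi$ satisfy
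$$|h_k|\le n,\qquad b_0\int M_{-n}|\nabla h_k|^2dx\le\Psi(v_k)\to0.$$
Since $M_{-n}$ is continuous and positive, $\nabla h_k\to0$ in $L^2_\loc$. By Poincar\'e's inequality on balls, a subsequence of $(h_k)$ converges a.e. to a constant $\nu\in[-n,n]$. Along it, $v_k=g^{-1}(h_k-\Phi)\to M_\nu$ a.e., and also in $L^1$ because $v_k\le M_n$. Conservation of the integral gives $\nu=\mu$. As $M_\mu$ is a fixed point of the contractions $S(t)$, the distance $|S(t)u_0-M_\mu|_1$ is nonincreasing in $t$. This proves \eqref{conv} for $u_0\in K$.

For general $u_0\in L^1_+$, let $M_{\mu_n}$ be the equilibrium with the same integral as $P_nu_0$. Any two equilibria are ordered, so
$$|M_{\mu_n}-M_\mu|_1=\big|\,|P_nu_0|_1-|u_0|_1\big|\le|P_nu_0-u_0|_1.$$
By the contraction property and the first case,
$$\limsup_{t\to\infty}|S(t)u_0-M_\mu|_1\le2|P_nu_0-u_0|_1,$$
and \eqref{conv} follows from \eqref{dense}.

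We have $u_\infty\in K\cup\{0\}\subset D_0(V)$, and $\Psi(u_\infty)=0$ by \eqref{flux0}. By Proposition \ref{pS}(b), $u_\infty$ is a fixed point, as is every solution of $A_0u=0$ in $L^1_+\cap L^\infty$. By \eqref{conv}, a fixed point in $L^1_+$ equals the equilibrium with the same integral. This gives both uniqueness statements. \eop

\begin{remark}\rm The $M_\mu$, $\mu\in[-\infty,\infty)$, are the only zeros of $\Psi$. Indeed, if $\Psi(u)=0$, then $|\nabla u|\le Cu$, so $\log(u+\varepsilon)$ is $C$-Lipschitz for all $\varepsilon>0$. Hence $u$ is continuous and $u(x)\le e^{C|x-y|}u(y)$ for all $x,y$. Either $u\equiv0$, or $u>0$ everywhere and $\nabla(g(u)+\Phi)=0$.
\end{remark}

\begin{remark}\label{rbal}\rm No $\Phi\in W^{2,1}_\loc$ satisfies both (H3) and the balance condition \eqref{bal}. For $w=e^{-\kappa\Phi}\in L^1$, we have
$$\Delta w=\kappa w\,(\kappa|\nabla\Phi|^2-\Delta\Phi),$$
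so \eqref{bal} says that $w$ is subharmonic. The mean value inequality on balls of radius $r$ would then give $0<w(x)\le Cr^{-d}|w|_1$ for all $r>0$, which is impossible. For the potential in the Appendix of \cite{BR}, condition \eqref{bal} fails near the sphere on which $\Phi$ attains its minimum. This does not affect \cite[Theorem 4.1]{BR}, and Theorem \ref{tC} shows that the conclusion of \cite[Theorem 6.1]{BR} is true once \eqref{bal} is deleted from its hypotheses.
\end{remark}

\end{document}
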